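\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\BR}{BR}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Regularization Theorem\\[0.2cm]
for Local CR-Automorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
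\end{center}
\medskip

\thispagestyle{empty}

\begin{quotation}\small
{\bf Abstract:} Let $M\subset\CC^n$ be a connected generic real-analytic
CR-submanifold whose Lie algebras of local infinitesimal automorphisms are
finite-dimensional and, after complexification, contain the constant fields
and the Euler field. Isaev and Kaup proved that (I) these algebras are
polynomial, (II) the local automorphisms of $M$ are birational, and (III) the
group they generate becomes a group of projective transformations under a
suitable embedding of $\CC^n$. We give a short self-contained proof of this
theorem. The new step is the proof of (III). The functions
$(f\circ g)/\det g'$, with $f$ affine and $g$ in the group, span a
finite-dimensional space of polynomials, and a basis of this space embeds
$\CC^n$ equivariantly as the graph of a polynomial map. This replaces the
Grassmannian of isotropy subalgebras, the orbit argument and Zariski's Main
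Theorem in the original proof by the chain rule and Cramer's rule.
\end{quotation}

\section{Introduction and Preliminaries}\label{intro}

Consider a non-degenerate quadric
$$
Q=\{(z,w)\in\CC^m\times\CC^k:\operatorname{Im}w=h(z,z)\}.
$$
Here $h$ is a $\CC^k$-valued Hermitian form whose components are linearly
independent over $\RR$ and have no common kernel. For $k=1$ it is classical
that the CR-isomorphisms between domains in $Q$ come from projective
transformations. For $k>1$ they are still birational (see \cite{K},
\cite{T}), but they need not be projective. Isaev and Kaup \cite{IK} showed
that they become projective once the ambient space is suitably embedded in
some $\CC\PP^N$. Their theorem covers a much larger class of manifolds,
including many Levi degenerate ones. The purpose of this note is to prove it,
in full generality, by elementary means.

We first fix notation. Let $E$ be a complex vector space of finite dimension
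$n$, identified with $\CC^n$ by linear coordinates $z_1,\dots,z_n$. Let
$M\subset E$ be a connected, locally closed, real-analytic submanifold that is
{\it generic}, meaning that $T_aM+iT_aM=E$ for all $a\in M$. We use two
textbook facts about such submanifolds (see \cite[Chapter~I]{BER}).
\begin{itemize}
\item[(A)] If a holomorphic function on a domain in $E$ vanishes on a
non-empty open subset of $M$, then it vanishes identically.
\item[(B)] A real-analytic CR-function on an open subset of $M$ extends
holomorphically near each point of that subset.
\end{itemize}
By (B), a germ of a real-analytic CR-isomorphism $(M,a)\to(M,b)$ extends to a
holomorphic germ $(E,a)\to(E,b)$. The extension is biholomorphic, since the
image of its derivative at $a$ contains $T_bM+iT_bM=E$.

We regard a holomorphic vector field as a holomorphic map $\xi$ with values in
$E$. The bracket and the pull-back by a biholomorphic map $g$ are then
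\begin{equation}\label{pull}
[\xi,\zeta]=\zeta'\xi-\xi'\zeta,\qquad g^*\xi=(g')^{-1}(\xi\circ g).
\end{equation}
The real Lie algebra $\hol(M)$ of real-analytic infinitesimal
CR-automorphisms consists of the holomorphic fields $\xi$ defined near $M$
with $\xi(z)\in T_zM$ for all $z\in M$. The corresponding algebra of germs at
$a\in M$ is denoted by $\hol(M,a)$. Let $\fs$ be the complex span of the
constant fields $e_1,\dots,e_n$ (the standard basis of $E$) and the Euler
field $\eta(z)=z$. Following \cite{IK}, we say that $M$ has
{\bf Property (P)} if
\begin{itemize}
\item[(a)] $\dim\hol(M,a)<\infty$ for every $a\in M$, and
\item[(b)] $\fs\subset\fl$, where $\fl:=\hol(M)+i\,\hol(M)$.
\end{itemize}

Write $\Bir(E)$ for the group of birational maps of $E$, and $\reg(g)$ for the
set of points at which a rational map $g$ is regular. Let $\BR(M)$ be the set
of those $g\in\Bir(E)$ for which some non-empty domain $V\subset M$ satisfies
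$V\subset\reg(g)$ and $g(V)\subset M$. The group generated by $\BR(M)$ is
denoted by $\Bir(M)$.

\begin{definition}\label{defreg}
A subgroup $G\subset\Bir(E)$ is {\it projectively regularizable} if there are
an irreducible algebraic subvariety $X$ of some $\CC\PP^N$, an algebraic
isomorphism $\varphi$ of $E$ onto a Zariski open subset of $X$, and a
homomorphism $\tau:G\to\PGL_{N+1}(\CC)$ such that
$$
\varphi\circ g=\tau(g)\circ\varphi\quad\hbox{on $\reg(g)$, for all $g\in G$.}
$$
\end{definition}

The following is the main result of \cite{IK} (Theorem 1.3 there).

\begin{theorem}[Isaev--Kaup]\label{main}
Let $M\subset E$ be a connected generic real-analytic CR-submanifold with
Property {\rm (P)}. Then:
\begin{itemize}
\item[(I)] for each $a\in M$ all elements of $\hol(M,a)$ are polynomial, and
$\hol(M,a)=\hol(M)$;
\item[(II)] each real-analytic CR-isomorphism between non-empty domains in $M$
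is the restriction of a map $g\in\Bir(M)$ of the form $g=q^{-1}p$, with
$p:E\to E$ and $q:E\to\End(E)$ polynomial and
$$
\reg(g)=\reg(q^{-1})=\{z\in E:\det q(z)\ne0\};
$$
\item[(III)] the group $\Bir(M)$ is projectively regularizable.
\end{itemize}
\end{theorem}

Most of the work in \cite{IK} goes into (III), and we know of no other proof
of that statement. The argument there sends a point of $E$ to its isotropy
subalgebra, viewed in a Grassmannian of subspaces of $\fl$. The image is
constructible. It is recognized as an orbit of an algebraic action of the
translation group, and is therefore smooth and open in its closure. Zariski's
Main Theorem shows that the map is an isomorphism onto its image, and the
Pl\"ucker embedding finishes the proof.

We need none of these steps. We show that (III) is a formal consequence of the
formula $g=q^{-1}p$, with $q=(g')^{-1}$, and a bound on the degrees of $p$ and
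$q$. The group acts linearly on rational functions by
$f\mapsto(f\circ g)/\det g'$. By Cramer's rule, the translates of
$1,z_1,\dots,z_n$ under this action are polynomials of bounded degree. A basis
of their span gives a map
$$
\varphi(z)=[1:z_1:\dots:z_n:f_{n+1}(z):\dots:f_N(z)].
$$
This map is equivariant by construction, and it is an embedding because it is
a graph.

\begin{remark}\label{credit}
For (I) and (II) we follow known ideas. The use of the Euler field to prove
polynomiality appears in \cite{KMO} and \cite{FK}. Recovering $g$ from the
pull-backs of the constant fields and the Euler field goes back to Koecher
\cite{Ko} and Kaup \cite{K}. It was applied to CR-manifolds in \cite{T},
\cite{IK} and \cite{B}, and the formula $g=q^{-1}p$ is Proposition 2.1 of
\cite{IK}. We only shorten these two parts, by dispensing with the grading of
$\fl$ and with the comparison of orders of vanishing in
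\cite[Proposition~2.2]{IK}.

Our proof of (III) combines two classical devices. Taking the span of the
translates of coordinate functions is the usual way to linearize an action on
an affine variety (see \cite[\S1]{Bo}). Dividing by the Jacobian is the
natural action on anticanonical sections, which underlies the anticanonical
fibration of a homogeneous manifold (see \cite{HO}). The relation to the
embedding of \cite{IK} is explained in Example \ref{compare}. General
regularization theorems, as in \cite{W} and \cite{HZ}, allow $E$ to be changed
birationally, whereas (III) requires all of $E$ to be embedded. Example
\ref{inv} shows that this is a real difference.
\end{remark}

Section \ref{bir} contains two statements on birational maps that involve no
CR-geometry. Theorem \ref{main} is deduced from them in Section \ref{proof}.
The examples in Section \ref{ex} are not needed for the proof.

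\section{Two Propositions on Birational Maps}\label{bir}

The first proposition is the known rationality argument mentioned in Remark
\ref{credit}.

\begin{proposition}\label{rational}
Let $g:D_1\to D_2$ be a biholomorphic map of non-empty domains in $E$. Suppose
that all fields in $g^*\fs$ and $(g^{-1})^*\fs$ are polynomial. Then
$q:=(g')^{-1}$ and $p:=(g')^{-1}g$ are polynomial, $g=q^{-1}p$ extends to an
element of $\Bir(E)$, and
$$
D_1\subset\reg(g)=\reg(q^{-1})=\{z\in E:\det q(z)\ne0\}.
$$
\end{proposition}

\noindent{\bf Proof:} By (\ref{pull}),
\begin{equation}\label{pq}
q=(g^*e_1,\dots,g^*e_n),\qquad p=g^*\eta,
\end{equation}
where the matrix $q$ is listed by columns. So $p$ and $q$ are polynomial, and
$g=q^{-1}p$ is rational. The same holds for $g^{-1}$, so $g$ is birational.

At a point where $\det q\ne0$, in particular at each point of $D_1$, the map
$g=q^{-1}p$ is regular. If $g$ is regular at a point, then so is $g'=q^{-1}$.
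If $q^{-1}$ is regular at a point, then evaluating $q^{-1}q=\mathrm{id}$ there
gives $\det q\ne0$. Hence the three sets coincide.\qed

\medskip

For $g=(g_1,\dots,g_n)\in\Bir(E)$ the Jacobian $\det g'$ is a non-zero
rational function. We put
$$
\delta_g:=1/\det g'.
$$
The second proposition is the key to (III).

\begin{proposition}\label{linear}
Let $G\subset\Bir(E)$ be a subgroup. Suppose there is an integer $r$ such
that, for every $g\in G$, the functions
$\delta_g,\ \delta_gg_1,\dots,\delta_gg_n$ are polynomials of degree at most
$r$. Then $G$ is projectively regularizable.
\end{proposition}

\noindent{\bf Proof:} For $g\in G$ define a linear operator on rational
functions by $T_gf:=\delta_g\cdot(f\circ g)$. The chain rule gives
$\delta_{g\circ h}=\delta_h\cdot(\delta_g\circ h)$, so $T_hT_g=T_{g\circ h}$.
Therefore the space
$$
W:=\operatorname{span}_{\CC}\{T_g1,\ T_gz_1,\dots,T_gz_n:\ g\in G\}
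$$
is invariant under every $T_h$, $h\in G$. By hypothesis $W$ consists of
polynomials of degree at most $r$, so it is finite-dimensional. Taking
$g=\mathrm{id}$ shows that it contains $1,z_1,\dots,z_n$. Complete these to a
basis of $W$, written as a column
$$
F=(1,z_1,\dots,z_n,f_{n+1},\dots,f_N)^t,
$$
and define $\varphi:E\to\CC\PP^N$ by $\varphi(z):=[F(z)]$.

In the affine chart $U=\{x_0\ne0\}\cong\CC^N$ the set $\varphi(E)$ is the
graph
$$
x_j=f_j(x_1,\dots,x_n),\qquad n<j\le N.
$$
Thus $\varphi(E)$ is Zariski closed in $U$, and $\varphi:E\to\varphi(E)$ is an
algebraic isomorphism whose inverse is the projection to $(x_1,\dots,x_n)$.
The Zariski closure $X$ of $\varphi(E)$ in $\CC\PP^N$ is irreducible because
$E$ is, and $\varphi(E)=X\cap U$ is Zariski open in $X$.

Since $W$ is invariant, for each $g\in G$ there is a unique constant matrix
$A_g$ with $T_gF=A_gF$, where $T_g$ is applied to each entry. We have
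$A_{\mathrm{id}}=\mathrm{id}$ and
$$
A_{g\circ h}F=T_h(T_gF)=T_h(A_gF)=A_gT_hF=A_gA_hF.
$$
So $g\mapsto A_g$ is a homomorphism $G\to\GL_{N+1}(\CC)$. Let $\tau(g)$ be the
class of $A_g$ in $\PGL_{N+1}(\CC)$. As $\delta_g$ and $F$ are polynomial, the
identity $T_gF=A_gF$ can be evaluated at every $z\in\reg(g)$:
$$
\delta_g(z)\,F(g(z))=A_gF(z).
$$
The right-hand side is a non-zero vector. Hence $\delta_g(z)\ne0$ and
$\varphi(g(z))=\tau(g)\varphi(z)$.\qed

\section{Proof of Theorem \ref{main}}\label{proof}

We begin with (I). Fix $a\in M$. By Property (P), the complex Lie algebra
$\fl(a):=\hol(M,a)+i\,\hol(M,a)$ is finite-dimensional and contains the field
$\theta(z)=z-a$. Let $\chi$ be the characteristic polynomial of $\ad\theta$ on
$\fl(a)$. Expand $\xi\in\fl(a)$ in its Taylor series $\xi=\sum_{m\ge0}\xi_m$,
with $\xi_m$ homogeneous of degree $m$ in $z-a$. Euler's identity gives
$[\theta,\xi_m]=(m-1)\xi_m$, so
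$$
0=\chi(\ad\theta)\,\xi=\sum_{m\ge0}\chi(m-1)\,\xi_m.
$$
Since $\chi$ has finitely many roots, $\xi$ is polynomial.

If $\xi\in\hol(M,a)$, then $z\mapsto\xi(z)\bmod T_zM$ is a real-analytic
section of the normal bundle of $M$ that vanishes near $a$. As $M$ is
connected, it vanishes everywhere, that is, $\xi\in\hol(M)$. Likewise, an
element of $\hol(M)$ is determined by its germ at $a$. Thus
$\hol(M,a)=\hol(M)$, and (I) is proved.

In particular, $\fl$ is a finite-dimensional space of polynomial fields, so
their degrees are bounded by some integer $d$. A biholomorphic germ $g$ that
maps $(M,a)$ onto $(M,b)$ pulls $\hol(M,b)$ back onto $\hol(M,a)$. By (I),
every such germ therefore satisfies
\begin{equation}\label{preserve}
g^*\fl=\fl.
\end{equation}

Next we prove (II). Let $\gamma:V_1\to V_2$ be a real-analytic CR-isomorphism
of non-empty domains in $M$. Near each $a\in V_1$ it has a biholomorphic
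extension. This extension and its inverse satisfy (\ref{preserve}). Since
$\fs\subset\fl$, Proposition \ref{rational} shows that the extension is given
by a birational map $g^{(a)}=q^{-1}p$ that is regular at $a$ and has the
regular set described in (II). By (A), the map $g^{(a)}$ is locally constant
as a function of $a\in V_1$. Hence it is one and the same map $g$ for all $a$.
Then $V_1\subset\reg(g)$ and $g|_{V_1}=\gamma$, so $g\in\BR(M)\subset\Bir(M)$.
This proves (II).

Finally we prove (III). Formula (\ref{pull}) defines a right action of
$\Bir(E)$ on rational vector fields, and we claim that $\Bir(M)$ preserves
$\fl$. It is enough to check this for a generator $g\in\BR(M)$. Let
$V\subset M\cap\reg(g)$ be a non-empty domain with $g(V)\subset M$. By (A),
there is a point $a\in V$ with $\det g'(a)\ne0$. Then $g$ is biholomorphic
near $a$. It maps the germ $(M,a)$ into $(M,g(a))$, and hence onto it, because
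the dimensions agree. Now (\ref{preserve}) gives the claim.

Let $g$ be any element of $\Bir(M)$, and put $q=(g')^{-1}$ and $p=qg$. By
(\ref{pq}) and the claim, $p$ and the columns $q_1,\dots,q_n$ of $q$ lie in
$\fl$. They are therefore polynomial of degree at most $d$. We have
$\delta_g=\det q$, and Cramer's rule for the system $qg=p$ gives
\begin{equation}\label{cramer}
\delta_gg_j=\det(q_1,\dots,q_{j-1},p,q_{j+1},\dots,q_n),\qquad j=1,\dots,n.
\end{equation}
So $\delta_g$ and all $\delta_gg_j$ are polynomials of degree at most $nd$.
Proposition \ref{linear}, with $G=\Bir(M)$ and $r=nd$, yields (III). This
completes the proof of Theorem \ref{main}.\qed

\begin{remark}
The proof also shows that $X\setminus\varphi(E)$ is a hyperplane section of
$X$, that $\tau$ lifts to a linear representation, and that
$N+1\le\binom{n+nd}{n}$. Each $\tau(g)$ preserves $X$, since it maps the
Zariski dense subset $\varphi(\reg(g))$ of $X$ into $X$.
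\end{remark}

\section{Examples}\label{ex}

The first example shows that in Proposition \ref{linear} it would not suffice
to bound the degrees of the maps $g$ themselves.

\begin{example}\label{inv}
The map $g(x,y)=(x,x/y)$ is a birational involution of $\CC^2$. It is regular
where $y\ne0$, and it sends all points $(0,y)$, $y\ne0$, to the origin. The
relation $\varphi\circ g=\tau(g)\circ\varphi$ would force $g$ to be injective
on $\reg(g)$. So the group $\{\mathrm{id},g\}$, although finite, is not
projectively regularizable in the sense of Definition \ref{defreg}. Here
$\delta_g=-y^2/x$ is not a polynomial.
\end{example}

The next two examples identify the space $W$ in simple cases.

\begin{example}
Let $G$ be the group of all linear fractional maps
$g=(\ell_1/\ell_0,\dots,\ell_n/\ell_0)$, where $\ell_0,\dots,\ell_n$ are
linearly independent affine functions. Then $\delta_g$ is a non-zero constant
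multiple of $\ell_0^{\,n+1}$. Hence $W$ is the space of all polynomials of
degree at most $n+1$, and $\varphi$ is the Veronese embedding of that degree.
In particular, the construction need not give the least possible $N$.
\end{example}

\begin{example}\label{compare}
Let $M$ have Property (P) and let $G=\Bir(M)$. The Pl\"ucker coordinates of
the isotropy subalgebra $\{\xi\in\fl:\xi(z)=0\}$ span the same space
$\widetilde W$ as the functions
$$
\det(\xi_1(z),\dots,\xi_n(z)),\qquad \xi_1,\dots,\xi_n\in\fl.
$$
By (\ref{cramer}) and $\delta_g=\det q$ we have $W\subset\widetilde W$. Thus
our $\varphi$ is the map of \cite{IK} followed by a linear projection.

The inclusion can be strict. Every non-degenerate quadric $Q$ has Property (P)
(see \cite[Example~5.2]{IK}). Suppose that $\Bir(Q)$ consists of affine maps,
as happens for quadrics in general position in most codimensions (see the
introduction to \cite{IK}). Then every $\delta_g$ is constant, $W$ is the
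space of affine functions, and $\varphi$ is the standard inclusion
$\CC^{m+k}\subset\CC\PP^{m+k}$. On the other hand, $\hol(Q)$ contains the
fields $(iz,0)$ and $(z,2w)$, so $\fl$ contains $(z,0)$ and $(0,w)$. Taking
the determinant of these two fields together with suitable constant fields
shows that $z_1w_1\in\widetilde W$.
\end{example}

\begin{thebibliography}{KMO}

\bibitem[BER]{BER} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild,
{\it Real Submanifolds in Complex Space and Their Mappings}, Princeton Math.
Series 47, Princeton University Press, 1999.

\bibitem[B]{B} V. K. Beloshapka, On the group of holomorphic automorphisms of
model surfaces (in Russian), arXiv:2010.01330.

\bibitem[Bo]{Bo} A. Borel, {\it Linear Algebraic Groups}, 2nd ed., Graduate
Texts in Math. 126, Springer, 1991.

\bibitem[FK]{FK} G. Fels and W. Kaup, Classification of Levi degenerate
homogeneous CR-manifolds in dimension 5, {\it Acta Math.} 201 (2008), 1--82.

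\bibitem[HO]{HO} A. Huckleberry and E. Oeljeklaus, {\it Classification
Theorems for Almost Homogeneous Spaces}, Institut \'Elie Cartan 9, Nancy,
1984.

\bibitem[HZ]{HZ} A. Huckleberry and D. Zaitsev, Actions of groups of
birationally extendible automorphisms, in {\it Geometric Complex Analysis
(Hayama, 1995)}, World Scientific, 1996, 261--285.

\bibitem[IK]{IK} A. Isaev and W. Kaup, Regularization of local
CR-automorphisms of real-analytic CR-manifolds, {\it J. Geom. Anal.} 22
(2012), 244--260. Statement numbers refer to arXiv:0906.3079.

\bibitem[K]{K} W. Kaup, Einige Bemerkungen \"uber polynomiale Vektorfelder,
Jordanalgebren und die Automorphismen von Siegelschen Gebieten,
{\it Math. Ann.} 204 (1973), 131--144.

\bibitem[KMO]{KMO} W. Kaup, Y. Matsushima and T. Ochiai, On the automorphisms
and equivalences of generalized Siegel domains, {\it Amer. J. Math.} 92
(1970), 475--498.

\bibitem[Ko]{Ko} M. Koecher, Gruppen und Lie-Algebren von rationalen
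Funktionen, {\it Math. Z.} 109 (1969), 349--392.

\bibitem[T]{T} A. Tumanov, Finite-dimensionality of the group of CR
automorphisms of a standard CR manifold, and proper holomorphic mappings of
Siegel domains, {\it Math. USSR Izv.} 32 (1989), 655--662.

\bibitem[W]{W} A. Weil, On algebraic groups of transformations,
{\it Amer. J. Math.} 77 (1955), 355--391.

\end{thebibliography}

\end{document}
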